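\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{xspace}
\setlist{topsep=0.5ex,itemsep=0.1ex}

\newcommand{\USW}{\texttt{USW}\xspace}
\newcommand{\NSW}{\texttt{NSW}\xspace}
\newcommand{\bid}[2]{\lceil #1\rceil_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}

\title{Short Proofs for Stable Matching under Matroid Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider matching markets in which doctors rank hospitals and hospitals have matroid rank valuations over doctors. Eden, Viswanathan and Zick showed that their high welfare serial dictatorship is stable, maximizes hospital welfare, is strategyproof for doctors, and is $2$-approximately strategyproof for hospitals with binary OXS valuations. We give a short proof of this theorem, in which the hospital guarantee follows from a single swap along an alternating path.

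A second argument, based on an ascending auction, extends the guarantee to all matroid rank valuations and also covers ordinary serial dictatorship. For doctors with cardinal utilities, we show that one weighted matroid intersection maximizes doctor welfare and, subject to that, hospital Nash welfare.
\end{abstract}

\section{Introduction}

The stable matching problem asks for an assignment of doctors to hospitals from which no doctor and hospital would jointly walk away. Gale and Shapley~\cite{GS} solved it for hospitals with fixed capacities. Their theory was later extended to hospitals with matroid constraints~\cite{Fleiner} and with substitutable preferences~\cite{KC,HM}. In these models hospitals care which doctors they get, and no stable mechanism can make truthful reporting optimal for them~\cite{Roth}.

Eden, Viswanathan and Zick~\cite{EVZ} study hospitals that only want as many doctors as their matroid constraint allows; that is, hospitals with \emph{matroid rank valuations}. They construct stable mechanisms under which a hospital can at most double its utility by lying, and algorithms for several welfare objectives. Their proofs rest on detailed analyses of how allocations change along paths and cycles. We ask how much of this analysis is needed.
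\begin{enumerate}[(Q1)]
\item When doctors have ordinal preferences, is there a direct reason that a hospital gains at most a factor of $2$ by misreporting?
\item When doctors have cardinal utilities, is there a direct way to maximize hospital Nash welfare among the allocations that maximize doctor welfare?
\end{enumerate}

\subsection{Our Contributions and Techniques}

\paragraph{Addressing (Q1).}
Our main contribution is a short proof of the theorem on the high welfare serial dictatorship (HWSD) mechanism \cite[Theorem~3.1]{EVZ}, stated here as Theorem~\ref{thm:main}. Its difficult part is the hospital guarantee for binary OXS valuations. The original proof first reduces to misreports of a special form, using an induction and a path argument. It then compares such a misreport with the truthful report, using a second path argument and a maximally agreeing choice of slot assignments.

We compare an arbitrary misreport with the truthful report in one step. Suppose a hospital receives $X_h$ when honest and $Y_h$ when it lies. We show that each doctor of $Y_h$ who would add value to $X_h$ can be charged to a different doctor of $X_h\setminus Y_h$ (Lemma~\ref{lem:charge}). The factor $2$ is then a one-line consequence, and exact strategyproofness for binary capped additive valuations follows as well. We keep the idea from~\cite{EVZ} of applying one path to two allocations. The simplification comes from starting the paths at the doctors whom the hospital \emph{gains}, and leaving the hospital's own slots out of the graph. The form of the misreport then plays no role.

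The rest of the paper is not needed for Theorem~\ref{thm:main}. In Section~\ref{sec:sd} we prove the same charging inequality for all matroid rank valuations. This removes the OXS restriction from the HWSD theorem. It also gives the guarantee for ordinary serial dictatorship \cite[Theorem~3.7]{EVZ}, which was proved there by a separate sequence of six lemmas.

\paragraph{Addressing (Q2).}
The algorithm in \cite[Theorem~4.3]{EVZ} is a local search, analyzed by uncrossing cycles in a matroid exchange graph. We obtain the same polynomial-time guarantee with a different algorithm, a single weighted matroid intersection (Theorem~\ref{thm:nash}). We do not reanalyze the local search itself, or the hardness result of~\cite{EVZ}.

\subsection{Additional Related Work}

Babaioff, Ezra and Feige~\cite{BEF} give a strategyproof mechanism for matroid rank valuations in one-sided markets; the reduction to special misreports in~\cite{EVZ} follows their outline. Alternating paths and consistent tie-breaking are familiar tools for proving truthfulness of matching mechanisms~\cite{DG,AFKP}. Aziz, Islam and P\'apai~\cite{AIP} obtain maximum matchings with strategyproofness on both sides when one side has dichotomous preferences. We know of no proof of the HWSD theorem other than the one in~\cite{EVZ}.

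The tools in Section~\ref{sec:sd} are classical. The auction is a version of that of Kelso and Crawford~\cite{KC}; see Huang and Kobayashi~\cite{HK} for the link between matroid intersection auctions and stable matching. Taking the minimum of two price vectors is an idea from Gul and Stacchetti~\cite{GuS}. The count that follows it adapts the standard use of the law of aggregate demand~\cite{Fleiner,HM}. In Section~\ref{sec:cardinal} we split a concave objective into unit increments, as is usual for convex-cost flows. Iwamasa and Takazawa~\cite{IT} treat related matroid problems with convex costs through valuated matroids.

\section{Preliminaries}\label{sec:prelims}

We follow the notation of~\cite{EVZ}. The hospitals are $H=[n]=\{1,\dots,n\}$ and the doctors are $D=\{d_1,\dots,d_m\}$. We abbreviate $S\cup\{d\}$ to $S+d$ and $S\setminus\{d\}$ to $S-d$. The valuation $v_h$ of hospital $h$ is the rank function of a matroid on $D$, accessed through value queries. Thus $v_h(\emptyset)=0$, and the marginal gain $\Delta_h(S,d)=v_h(S+d)-v_h(S)$ lies in $\{0,1\}$ and is non-increasing in $S$. Adding the doctors of $T$ to $S$ one at a time gives
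\begin{equation}\label{eq:submod}
v_h(T)\le v_h(S\cup T)\le v_h(S)+\sum_{d\in T}\Delta_h(S,d).
\end{equation}
Each doctor strictly ranks all hospitals and prefers any of them to being unallocated. Section~\ref{sec:cardinal} replaces rankings by utilities.

An \emph{allocation} is a partition $X=(X_0;X_1,\dots,X_n)$ of $D$, where $X_0$ holds the unallocated doctors. We write $X(d)=j$ if $d\in X_j$. A set $S$ is \emph{non-redundant} for $h$ if $v_h(S)=|S|$, and an allocation is non-redundant if every hospital's bundle is. Hospital utilitarian and Nash welfare are $\USW(X)=\sum_{h\in H}v_h(X_h)$ and $\NSW(X)=\prod_{h\in H}v_h(X_h)$.

\begin{definition}[Stability]
A pair $(h,S)$ \emph{blocks} $X$ if $v_h(S)=|S|>v_h(X_h)$ and every $d\in S\setminus X_h$ strictly prefers $h$ to $X(d)$. A non-redundant allocation is \emph{stable} if no pair blocks it.
\end{definition}

If $(h,S)$ blocks $X$, then \eqref{eq:submod} gives some $d\in S$ with $\Delta_h(X_h,d)=1$. Hence:

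\begin{obs}\label{obs:block}
If a non-redundant allocation is unstable, some doctor can be moved to a hospital she strictly prefers without violating non-redundancy.
\end{obs}

Mechanisms run on reported preferences, and a hospital may report any matroid rank function. A mechanism is \emph{doctor-SP} if no doctor benefits from misreporting. It is \emph{$\alpha$-approximately hospital-SP} if, with the other reports fixed, no report gives a hospital a bundle of true value more than $\alpha$ times what it gets by being honest. For $\alpha=1$ we say \emph{hospital-SP}.

Viewed as subsets of $D\times H$, the non-redundant allocations are the common independent sets of two matroids. One is the direct sum of the hospitals' matroids, and the other allows at most one pair per doctor. For running times only, we use the following classical result.

\begin{theorem}[Weighted matroid intersection~\cite{Edmonds,Frank}]\label{thm:mi}
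Given independence oracles for two matroids on the same ground set, rational weights and an integer $k$, one can in polynomial time find a heaviest common independent set of size $k$, or decide that no common independent set has that size.
\end{theorem}

\subsection{Preference Classes}

A valuation $v_h$ is \emph{binary OXS} if there is a bipartite graph between $D$ and a set of \emph{slots} in which $v_h(S)$ is the largest number of doctors of $S$ that can be matched to distinct slots. It is \emph{binary capped additive} if $v_h(S)=\min\{b,|S\cap T|\}$ for some positive integer $b$ and some $T\subseteq D$. Such a valuation is binary OXS: take $b$ slots, each adjacent to all of $T$.

\section{Doctors with Ordinal Preferences}\label{sec:ordinal}

\subsection{High Welfare Serial Dictatorship (HWSD)}\label{sec:hwsd}

The HWSD mechanism starts with empty bundles and considers $d_1,\dots,d_m$ in turn. Given the current allocation $X$, hospital $h$ is \emph{available} to $d_i$ if
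\begin{enumerate}[(a)]
\item $\Delta_h(X_h,d_i)=1$, and
\item some allocation $Z$ of maximum \USW has $d_i\in Z_h$ and $X_j\subseteq Z_j$ for all $j\in H$.
\end{enumerate}
Doctor $d_i$ joins her favorite available hospital, and stays unallocated if there is none. In (b) we may take $Z$ to be non-redundant, since a non-redundant subset of $Z_j$ extends to one of size $v_j(Z_j)$.

\begin{theorem}[Eden, Viswanathan and Zick~\cite{EVZ}]\label{thm:main}
For matroid rank valuations, HWSD
\begin{enumerate}[(i)]
\item is doctor-SP,
\item takes polynomial time,
\item returns an allocation of maximum hospital \USW, and
\item returns a stable allocation.
\end{enumerate}
For binary OXS valuations, it also
\begin{enumerate}[(i),start=5]
\item is $2$-approximately hospital-SP.
\end{enumerate}
\end{theorem}

Parts (i)--(iv) are routine and are checked in Appendix~\ref{app}. For (v), we first express the mechanism through weights, as is also done in \cite[Section~4.1]{EVZ}. Let $s_d(h)\in[n]$ be the Borda score that $d$ gives $h$, with $n$ for her favorite. Put $M=(n+1)^m$ and
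\begin{equation}\label{eq:w}
w(d_i,h)=M+s_{d_i}(h)\,(n+1)^{m-i},\qquad w(d_i,0)=0,\qquad w(X)=\sum_{d\in D}w(d,X(d)).
\end{equation}
These weights do not depend on the hospitals' reports.

\begin{obs}\label{obs:weights}
Distinct allocations have distinct weights, and HWSD returns the heaviest non-redundant allocation.
\end{obs}
\begin{proof}
Write $w(X)$ in base $n+1$. The last $m$ digits are the scores of $d_1,\dots,d_m$, with $0$ for an unallocated doctor, and the leading part counts the allocated doctors. So the weights are distinct, and the heaviest non-redundant allocation $X^*$ maximizes \USW and then the scores lexicographically. Suppose HWSD agrees with $X^*$ before $d_i$. If $X^*(d_i)$ is a hospital, it is available to $d_i$. No better hospital is available, since the allocation $Z$ in (b) would be heavier than $X^*$. So HWSD agrees with $X^*$ on $d_i$ too.
\end{proof}

Now fix a hospital $h$ and all other reports. Let $X$ be the output when $h$ reports its true valuation $v_h$, and let $Y$ be the output when it reports any other valuation. With $\Delta_h$ referring to the true valuation, define
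\[
A=\{a\in Y_h:\Delta_h(X_h,a)=1\}\subseteq Y_h\setminus X_h .
\]

\begin{lemma}[Charging Lemma]\label{lem:charge}
If the hospitals other than $h$ have binary OXS valuations, then $|A|\le|X_h\setminus Y_h|$.
\end{lemma}
\begin{proof}
Give the hospitals $j\ne h$ disjoint sets of slots. Choose a matching $\mu$ that places the doctors of each $X_j$, $j\in H-h$, in slots of $j$, and a matching $\nu$ that does the same for $Y$. Doctors of $Y_h$ have no $\nu$-edge. So the component of $\mu\cup\nu$ containing a doctor $a\in A$ is a path $P_a$, possibly a single vertex, of the form
\[
a\overset{\mu}{\longrightarrow}\text{slot}\overset{\nu}{\longrightarrow}\text{doctor}\overset{\mu}{\longrightarrow}\text{slot}\overset{\nu}{\longrightarrow}\text{doctor}\cdots .
\]
Every doctor after $a$ has a $\nu$-edge, so $a$ is the only doctor of $Y_h$ on $P_a$. In particular, the paths $P_a$ are different components and hence disjoint. As $a\notin X_h$, it remains to show that each $P_a$ contains a doctor of $X_h$.

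Suppose $P_a$ does not. Let every doctor on $P_a$ swap her assignment in $X$ with her assignment in $Y$, and call the resulting allocations $X'$ and $Y'$. Exchanging $\mu$ and $\nu$ on a component yields two matchings, so all bundles of hospitals $j\neq h$ remain non-redundant. For $h$ we have
\[
X'_h=X_h+a\qquad\text{and}\qquad Y'_h=Y_h-a .
\]
The first set is non-redundant under the true report because $a\in A$. The second is non-redundant under the false report because $Y_h$ is. By Observation~\ref{obs:weights}, $w(X')<w(X)$ and $w(Y')<w(Y)$. But the swap preserves total weight, so $w(X')+w(Y')=w(X)+w(Y)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(v)]
By \eqref{eq:submod} and Lemma~\ref{lem:charge},
\begin{equation}\label{eq:two}
v_h(Y_h)\le v_h(X_h)+|A|\le v_h(X_h)+|X_h|=2v_h(X_h).\qedhere
\end{equation}
\end{proof}

The factor $2$ is tight \cite[Example~2.7]{EVZ}. The lemma also recovers the exact guarantee of \cite[Lemma~3.6]{EVZ}.

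\begin{corollary}
For binary capped additive valuations, HWSD is hospital-SP.
\end{corollary}
\begin{proof}
Let $v_h(S)=\min\{b,|S\cap T|\}$. If $|X_h|=b$, then $h$ cannot gain. Otherwise $A=(Y_h\cap T)\setminus X_h$, so $v_h(Y_h)\le|X_h\cap Y_h|+|A|\le|X_h|$.
\end{proof}

\subsection{Serial Dictatorship and General Valuations}\label{sec:sd}

Serial dictatorship (SD) is the mechanism obtained by dropping condition (b). It maximizes the doctors' scores lexicographically over all non-redundant allocations. Observation~\ref{obs:weights} therefore holds for SD with $M=0$ in \eqref{eq:w}, and we can treat the two mechanisms together. The remaining properties of SD are checked in Appendix~\ref{app}.

\begin{theorem}\label{thm:general}
For arbitrary matroid rank valuations, both HWSD and SD are $2$-approximately hospital-SP.
\end{theorem}

General matroids have no slots, so we replace paths by prices. Multiply $w$ by $nm+1$, so that the weights of distinct allocations differ by more than $nm$. To avoid tied bids, hospital $j$ may only bid positive integers congruent to $j$ modulo $n$. Let $\bid{x}{j}$ be its smallest permitted bid that is at least $x$. A price vector $p\in\mathbb Z_{\ge0}^D$ defines an allocation $X^p$: doctor $d$ is unallocated if $p_d=0$, and otherwise goes to the unique $j$ with $\bid{p_d}{j}=p_d$.

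The \emph{profit} of $j$ from $d$ is $w(d,j)-\bid{p_d}{j}$. Hospital $j$ scans the doctors of positive profit in decreasing order of profit, breaking ties by index, and keeps each one who preserves non-redundancy. We call the resulting set its \emph{demand} $C_j(p)$. It has three properties.
\begin{enumerate}[(D1)]
\item $C_j(p)$ has maximum total profit among the sets that are non-redundant for $j$.
\item If $p\le p'$, $p_d=p'_d$ and $d\in C_j(p)$, then $d\in C_j(p')$.
\item If $p\le p'$, then $|C_j(p')|\le|C_j(p)|$.
\end{enumerate}
Property (D1) is the optimality of the matroid greedy algorithm~\cite{Greedy}. For (D2), a scanned doctor is kept exactly when she adds value to the set of all doctors scanned before her, and raising other prices can only shrink that set. For (D3), $|C_j(p)|$ is the value under $v_j$ of the set of doctors of positive profit.

\begin{lemma}\label{lem:prices}
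There is a price vector $p$ such that $X^p$ is the heaviest non-redundant allocation and $X^p_j=C_j(p)$ for all $j\in H$.
\end{lemma}
\begin{proof}
Start at $p=0$. While there are $j$ and $d\in C_j(p)\setminus X^p_j$, raise $p_d$ to $\bid{p_d}{j}$, which moves $d$ to $j$. This maintains $X^p_i\subseteq C_i(p)$ for all $i\in H$: the profits of $j$ do not change, and (D2) applies to the doctors who remain at other hospitals. Each step increases a price and prices stay below $\max w(d,j)$, so the process stops. At that point $X^p_j=C_j(p)$ for all $j$.

Let $Z$ be non-redundant. Unallocated doctors in $X^p$ have price $0$, and $\bid{p_d}{j}\le p_d+n$. So (D1) gives
\[
w(X^p)-\sum_{d\in D}p_d\ \ge\ \sum_{j\in H}\sum_{d\in Z_j}\bigl(w(d,j)-\bid{p_d}{j}\bigr)\ \ge\ w(Z)-\sum_{d\in D}p_d-nm .
\]
Weights differ by more than $nm$, so $Z$ is not heavier than $X^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
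Define $X$, $Y$ and $A$ as in Section~\ref{sec:hwsd}. By \eqref{eq:two}, it suffices to prove $|A|\le|X_h\setminus Y_h|$. Apply Lemma~\ref{lem:prices} under each of the two reports to get prices $p$ and $q$ with $X=X^p$ and $Y=X^q$. Let $S=\{d:p_d>q_d\}$, and let $r$ be the coordinatewise minimum of $p$ and $q$.

First, $A\subseteq S$. Indeed, a doctor $a\in A$ is demanded by $h$ at $q$, so $w(a,h)>\bid{q_a}{h}$. Under the true report $a\notin C_h(p)=X_h$ although $X_h+a$ is non-redundant. So $a$ was never scanned, which means $w(a,h)\le\bid{p_a}{h}$. Hence $p_a>q_a$.

Next consider $j\ne h$, whose demand function is the same under both reports. The vector $r$ agrees with $q$ on $S$ and with $p$ elsewhere, so (D2) gives $C_j(r)\subseteq(Y_j\cap S)\cup(X_j\setminus S)$. By (D3), $|C_j(r)|\ge|X_j|$. Therefore
\[
|X_j\cap S|\le|Y_j\cap S|\qquad\text{for all }j\in H-h .
\]
Every doctor of $S$ has $p_d>0$ and so is allocated in $X$. Thus $\sum_{j\in H}|X_j\cap S|=|S|\ge\sum_{j\in H}|Y_j\cap S|$, which forces $|Y_h\cap S|\le|X_h\cap S|$. Removing the doctors common to both sides gives $|A|\le|(Y_h\setminus X_h)\cap S|\le|X_h\setminus Y_h|$.
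\end{proof}

\section{Doctors with Cardinal Utilities}\label{sec:cardinal}

Suppose now that doctor $d$ has utility $c_d(h)$ for hospital $h$ and utility $c_d(0)=0$ for being unallocated. Ties and negative values are allowed. We take the input to be rational and scale it to be integral. Doctor welfare is $c(X)=\sum_d c_d(X(d))$. Call a non-redundant allocation \emph{optimal} if, among non-redundant allocations, it maximizes $c$ and subject to that maximizes \NSW. Optimal allocations are stable by Observation~\ref{obs:block}.

\begin{theorem}[cf.\ {\cite[Theorem~4.3]{EVZ}}]\label{thm:nash}
An optimal allocation can be found in polynomial time, using one weighted matroid intersection.
\end{theorem}

We first merge the two objectives. Let $\varphi(0)=-(m+1)$ and $\varphi(k)=\ln k$ for $k\ge1$. Put $L=(n+1)(m+1)$ and
\[
\Phi(X)=\sum_{h\in H}\varphi(|X_h|),\qquad F(X)=L\,c(X)+\Phi(X).
\]

\begin{lemma}\label{lem:gap}
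If $X^*$ is optimal and $X$ is non-redundant but not optimal, then $F(X^*)-F(X)\ge m^{-n}$.
\end{lemma}
\begin{proof}
The non-empty bundles of any allocation contribute between $0$ and $m$ to $\Phi$. So $\Phi$ takes values in $[-n(m+1),m]$, and if $c(X)<c(X^*)$ the gap is at least $L-n(m+1)-m=1$. Otherwise $c(X)=c(X^*)$ and $\NSW(X)<N$, where $N=\NSW(X^*)$. Then $1\le N\le m^n$ and $\Phi(X^*)=\ln N$. If $X$ gives some hospital nothing, then $\Phi(X)\le-1$. If not, $\Phi(X)\le\ln(N-1)\le\ln N-1/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
Enlarge the ground set $D\times H$ by giving each hospital $h$ tokens $t_{h,1},\dots,t_{h,m}$, which stand for vacancies. In the first matroid, the doctors paired with each $h$ must be non-redundant, and $h$ may have at most $m$ pairs and tokens in total. This is a direct sum of truncated matroids. In the second matroid, each doctor lies in at most one pair and tokens are unrestricted. A common independent set of size $nm$ is exactly a non-redundant allocation $X$ together with $m-|X_h|$ tokens of each hospital $h$.

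Give the pair $(d,h)$ weight $L\,c_d(h)$, and the token $t_{h,k}$ weight $\varphi(k-1)-\varphi(k)$. Since $\varphi$ is concave, token weights are non-decreasing in $k$. The best tokens to accompany $X$ are thus those with $k>|X_h|$, whose weights sum to $\varphi(|X_h|)-\varphi(m)$. So the heaviest set representing $X$ weighs $F(X)-n\varphi(m)$.

Round each token weight to a rational with polynomially many bits, with error at most $m^{-n}/(3nm)$, and apply Theorem~\ref{thm:mi} with size $nm$. Rounding changes the weight of any set by at most $m^{-n}/3$. The resulting allocation therefore maximizes $F$ up to an error of $2m^{-n}/3$, and is optimal by Lemma~\ref{lem:gap}.
\end{proof}

\section{Conclusions and Future Work}

The hospital guarantees of~\cite{EVZ} all follow from the inequality $|A|\le|X_h\setminus Y_h|$: a hospital gives up one doctor for each doctor it gains who would have added value to its honest bundle. The inequality holds whenever the mechanism returns the heaviest non-redundant allocation, for weights that are independent of the hospitals' reports and give no ties. Our arguments do not settle the question, raised in~\cite{EVZ}, of whether some stable mechanism is exactly hospital-SP for all matroid rank valuations.

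\appendix
\section{Missing Proofs from Section~\ref{sec:ordinal}}\label{app}

These verifications are essentially those of~\cite{EVZ}, and are included for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)--(iv)]
(i) The hospitals available to $d_i$ depend only on the hospitals' reports and on the choices of earlier doctors. By reporting truthfully she gets her favorite among them.

(ii) There are at most $nm$ availability tests. Compute the maximum \USW, say $k$, using Theorem~\ref{thm:mi}. To test (b), give weight $1$ to $(d_i,h)$ and to the pairs already chosen, and weight $0$ to all other pairs. Then check whether a heaviest common independent set of size $k$ contains every pair of weight $1$.

(iii) This was shown in the proof of Observation~\ref{obs:weights}.

(iv) Moving a doctor to a hospital she prefers increases $w$. So the output is stable by Observations~\ref{obs:block} and~\ref{obs:weights}.
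\end{proof}

The arguments for (i) and (iv) apply unchanged to SD, which uses $O(nm)$ value queries. Its output $X$ also has at least half the maximum \USW. Indeed, by stability no doctor of $X_0$ adds value to any $X_j$. So \eqref{eq:submod} gives $|Z_j\cap X_0|\le|X_j|$ for every non-redundant allocation $Z$, and summing over $j\in H$ yields $\USW(Z)\le|D\setminus X_0|+\sum_{j\in H}|X_j|=2\,\USW(X)$.

\end{document}
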